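# Sharp Accuracy of the Continued Fraction Representation of Temporal Multiscaling in Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time correlation function of turbulent velocity differences across a scale $R$ has a continued fraction representation. It is known to agree with the multifractal representation in the leading exponents of the time derivatives at zero time. We determine how much of a multifractal correlation function the fraction fixes away from zero time. We prove a sharp scaling law for the error that remains when $N$ levels are known, where $N$ may grow with the scale ratio $L/R$. The depth acts through a time horizon. Before the horizon the error is smaller than any power of $R/L$. Beyond it the error in the Laplace transform is a power with an explicit exponent. The bridge relation for each time integral is recovered when the horizon passes a sharp threshold, and never at fixed depth. Depending on the smoothness of the temporal scaling function, the required depth is a power of $L/R$, is the exponential of such a power, or does not exist.

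## I. INTRODUCTION

In fully developed turbulence the moments of the velocity difference across a separation $R$ are found to scale as

$$S_n(R)\propto R^{\zeta_n},\tag{1}$$

with $\zeta_n$ a strictly concave function of $n$ [1]. L'vov, Podivilov and Procaccia argued that this anomaly carries over to the time dependence. Let $F(\tau)$ be the second order time correlation function of velocity differences, taken in a frame that removes the sweeping. Its multifractal representation [2] implies two families of bridge relations,

$$F^{(n)}(0)\propto R^{\zeta_{2+n}-n},\qquad \int_0^\infty \tau^{q-1}F(\tau)\,d\tau\propto R^{\zeta_{2-q}+q}.\tag{2}$$

Relations of this kind have been tested in shell models and in direct simulations [3]. Mailybaev has derived the integral relations for a shell model from the hypothesis of a hidden scaling symmetry [4].

A second description of $F$ is Mori's continued fraction [5], applied to turbulence by Grossmann, Thomae and Wiele [6]. Daems, Grossmann, L'vov and Procaccia [7] found the leading exponents of its coefficients and showed that they reproduce the first family in (2). They also stated that the agreement extends to time integrals, and that a truncated fraction is the best estimate available from limited data. Their demonstration, however, concerns only derivatives at $\tau=0$. It gives no error estimate and does not address convergence.

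Convergence cannot be taken for granted. Kraichnan studied moment-based approximants in turbulence, and Orszag pointed out that intermittency can make a moment problem indeterminate [8]. For a *fixed* spectrum as $N\to\infty$ much is known, from the criteria of Carleman and Krein [9] to recent convergence rates for completed fractions and formulas for the time integral [10]. Multiscaling poses a different problem, because the spectrum spreads over more and more decades as $R/L\to0$.

In this paper we solve that joint limit for the multifractal representation. There are three results.

1. At fixed depth we obtain the amplitudes and first corrections of the coefficients, in addition to the exponents of Ref. [7].
2. At arbitrary depth we obtain the exact exponent of the smallest error that any estimate based on $N$ levels can guarantee. This is the main result, Eq. (17).
3. We find the sharp depth at which each time integral in (2) is recovered. At fixed depth the best guaranteed estimate of the first integral scales as $R^{1+(3\zeta_2-\zeta_4)/2}$, and not as $R^{1+\zeta_1}$.

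The multifractal representation is our hypothesis, and we do not derive it from the Navier-Stokes equations. Section II introduces the two representations. Sections III and IV treat fixed and arbitrary depth. Sections V and VI give the consequences for finite times and for time integrals, and Section VII concludes.

## II. CONTINUED FRACTION AND MULTIFRACTAL REPRESENTATIONS

Let $L$ and $U$ be the outer length and velocity. We measure velocities in units of $U$ and times in units of $R/U$, and put $\epsilon=R/L\to0$ and $\Lambda=\ln(1/\epsilon)$. We write $X\approx Y$ for $X=Y\epsilon^{o(1)}$ and $X\lesssim Y$ for $X\le Y\epsilon^{o(1)}$. A quantity is *negligible*, or $\approx\epsilon^{\infty}$, if it is smaller than every power of $\epsilon$. The letter $C$ denotes constants independent of $\epsilon$.

### A. The fraction and its error

Let $F(\tau)=\langle W(t)W(t+\tau)\rangle$, where $W$ is a component of the Belinicher-L'vov velocity difference [11], assumed statistically stationary. As in Ref. [7], we suppose that $F$ has derivatives of all orders. By stationarity there is an even positive measure $\sigma$ such that

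$$F(\tau)=\int\cos(x\tau)\,d\sigma(x),\qquad m_{2n}\equiv\int x^{2n}d\sigma=(-1)^nF^{(2n)}(0).\tag{3}$$

The continued fraction of the Laplace transform is

$$\tilde F(z)=\int\frac{z\,d\sigma(x)}{z^2+x^2}\ \sim\ \cfrac{k_0}{z+\cfrac{k_1}{z+\cfrac{k_2}{z+\cdots}}},\qquad k_n>0.\tag{4}$$

Our $k_n$ with $n\ge1$ have the opposite sign to those of Ref. [7]. The further coefficients $\gamma_n$ of that paper vanish because $F$ is even. We do not assume that (4) converges.

Setting $k_N=0$ gives the truncation $\tilde F_N(z)$, which is the transform of a function $F_N(\tau)$. Let $\mathcal C_N=\mathcal C_N(\sigma)$ be the class of even positive measures that have the moments $m_0,\dots,m_{2N-2}$ and whose $2N$th moment is at most $m_{2N}$. We use the same symbol for their correlation functions $G$. These are the functions compatible with the data $k_0,\dots,k_N$, the last datum being read as an upper bound.

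We use the following classical facts [9].

* The product $k_0\cdots k_n$ is the squared distance in $L^2(\sigma)$ from $x^n$ to the polynomials of lower degree.
* The spectrum of $F_N$ consists of $N$ atoms, and both $F_N$ and $F_{N+1}$ belong to $\mathcal C_N$.
* For $s>0$ and $G\in\mathcal C_N$, the value $\tilde G(s)$ lies between $\tilde F_N(s)$ and $\tilde F_{N+1}(s)$. The truncation with even index is the lower one.

The denominators of the truncations obey $Q_{n+1}=zQ_n+k_nQ_{n-1}$, with $Q_0=1$ and $Q_1=z$. Define

$$K_N(z)=\sum_{n=0}^N\frac{Q_n(z)^2}{k_0\cdots k_n}.\tag{5}$$

This is an even polynomial with nonnegative coefficients. Multiplying the recurrence by $Q_n/(k_0\cdots k_n)$ and summing gives $Q_NQ_{N+1}=k_0\cdots k_N\,zK_N$. The usual formula for the difference of two convergents then becomes

$$\tilde F_{N+1}(z)-\tilde F_N(z)=\frac{(-1)^N}{zK_N(z)}.\tag{6}$$

Thus the smallest error in $\tilde G(s)$ that any estimate can guarantee over $\mathcal C_N$ is exactly $1/[2sK_N(s)]$.

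The polynomials $i^nQ_n(-ix)$ are the monic orthogonal polynomials of $\sigma$. Expanding in them gives Christoffel's variational formula,

$$\frac1{K_N(s)}=\min\Big\{\int|P|^2d\sigma:\ \deg P\le N,\ P(is)=1\Big\},\qquad s\ge0.\tag{7}$$

### B. The multifractal hypothesis

The multifractal representation [2,7] is

$$F(\tau)=\int_{h_-}^{h_+}d\mu(h)\,\epsilon^{2h+Z(h)}f(\epsilon^h\tau),\tag{8}$$

$$\zeta_p=\min_h\,[ph+Z(h)]=ph_p+Z(h_p).\tag{9}$$

Here $\mu$ is a fixed finite measure that gives positive weight to every subinterval of the bounded interval $[h_-,h_+]$. The function $Z$ is continuous and strictly convex. Multiscaling means that $h_p=d\zeta_p/dp$ is strictly decreasing, which we assume for $p\ge1$. We shall often use that $\int d\mu\,\epsilon^{\varphi(h)}\approx\epsilon^{\min\varphi}$ for continuous $\varphi$.

The scaling function is $f(t)=\int g(x)\cos(xt)\,dx$, where $g$ is an even probability density. We describe the tail of $g$ by a sequence $1=a_1\le a_2\le\cdots$ and a constant $B\ge1$. For all $n\ge1$ we assume

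$$g\le B,\qquad g(x)\ge e^{-Bn}\ \text{ for }|x|\le a_n/B,\qquad \int x^{2n}g\,dx\le(B^na_1\cdots a_n)^2.\tag{10}$$

Roughly, $a_n$ is the frequency at which $g$ has dropped by a factor $e^{-n}$. For a flat band-limited spectrum $a_n=1$. For a Gaussian $f$ one has $a_n=\sqrt n$, and for $f=1/\cosh t$ one has $a_n=n$. In general $g\propto\exp(-|x|^{1/\kappa})$ gives $a_n=n^\kappa$.

It follows from (8) that $d\sigma=w\,dx$, where

$$w(x)=\int d\mu(h)\,\epsilon^{h+Z(h)}g(\epsilon^{-h}x),\qquad m_{2n}\approx\epsilon^{\zeta_{2n+2}}.\tag{11}$$

## III. SCALING PROPERTIES AT FIXED DEPTH

In this section we use only the second relation in (11) and the strict concavity of $\zeta_p$. Put $\chi_0=\chi_1=0$, and for $n\ge2$ put

$$\chi_n=\frac{m_{2n-2}^2}{m_{2n}m_{2n-4}}\approx\epsilon^{2\zeta_{2n}-\zeta_{2n+2}-\zeta_{2n-2}}.$$

We show that for fixed $n,N\ge1$, and uniformly in $s\ge0$,

$$k_n=\frac{m_{2n}}{m_{2n-2}}\big[1-\chi_n+\chi_{n-1}+o(\chi_n+\chi_{n-1})\big],\tag{12}$$

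$$K_N(s)=[1+o(1)]\sum_{n=0}^N\frac{s^{2n}}{m_{2n}}.\tag{13}$$

In dimensional units, the leading order of (12) is the law $k_n\propto R^{\zeta_{2n+2}-\zeta_{2n}-2}$ of Ref. [7].

Consider the Gram matrix $\Gamma_{ij}=m_{i+j}/\sqrt{m_{2i}m_{2j}}$ of the normalized monomials. Its entries vanish for odd $i+j$. For even $i+j$,

$$\Gamma_{ij}^2\approx\epsilon^{2\zeta_{i+j+2}-\zeta_{2i+2}-\zeta_{2j+2}}.$$

By strict concavity $\Gamma$ tends to the identity. Equation (7) says that $K_N=u^\dagger\Gamma^{-1}u$ with $u_n=(is)^n/\sqrt{m_{2n}}$, and (13) follows.

In the same way, the squared distance from $x^n$ to the lower monomials is

$$k_0\cdots k_n=m_{2n}\Big[1-(1+o(1))\sum_{j<n}\Gamma_{nj}^2\Big].$$

The exponent of $\Gamma_{nj}^2$ has derivative $2h_{n+j+2}-2h_{2j+2}<0$ with respect to $j<n$. The sum is therefore dominated by $\Gamma_{n,n-2}^2=\chi_n$. Dividing two successive products gives (12).

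Retaining nonzero $\gamma_n$, with the exponents of Ref. [7], would not produce the integral bridge relation. In our units those exponents read $|\gamma_n|\approx\epsilon^{\zeta_{2n+3}-\zeta_{2n+2}}$, so that

$$|k_{n+1}/(\gamma_n\gamma_{n+1})|\approx\epsilon^{2\zeta_{2n+4}-\zeta_{2n+3}-\zeta_{2n+5}}\to0.$$

Every fixed truncation would then give $|\tilde F(0)|\approx k_0/|\gamma_0|\approx\epsilon^{2\zeta_2-\zeta_3}$, which is much smaller than $\epsilon^{\zeta_1}$.

## IV. SCALING PROPERTIES AT ARBITRARY DEPTH

Now let $N=N(\epsilon)\ge1$ either stay constant or tend to infinity, and denote its limit by $N_\infty$. We define the *horizon* $T_N$ and its exponent $h_*\ge h_-$, assumed to exist and to be finite, by

$$\theta_N=\sum_{n=1}^N\frac1{a_n},\qquad T_N=\theta_N\,\epsilon^{-h_-}\approx\epsilon^{-h_*}.\tag{14}$$

Thus $T_N$ is the shortest turnover time in (8) multiplied by a partial Carleman sum. For $p\ge1$ we introduce the cut-off exponents

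$$\zeta_p^*=\min_h\big[h+Z(h)+(p-1)\max(h,h_*)\big].\tag{15}$$

They are concave in $p$. By the convexity of $Z$,

$$\zeta_p^*=\begin{cases}\zeta_p,&h_*\le h_p,\\ ph_*+Z(h_*),&h_p\le h_*\le h_1,\\ \zeta_1+(p-1)h_*,&h_*\ge h_1.\end{cases}\tag{16}$$

**Main result.** *Assume (8)–(10). For $s\approx\epsilon^\eta$ with $\eta\ne h_*$,*

$$s\,|\tilde F_{N+1}(s)-\tilde F_N(s)|=\frac1{K_N(s)}\approx\epsilon^{E(\eta)},\qquad E(\eta)=\sup_{0\le n\le N_\infty}\big[\zeta^*_{2n+2}-2n\eta\big].\tag{17}$$

*At $s=0$, with the sum running over coefficients up to $k_N$,*

$$K_N(0)=\frac1{k_0}\Big(1+\frac{k_1}{k_2}+\frac{k_1k_3}{k_2k_4}+\cdots\Big)\approx\epsilon^{-\zeta_2^*}.\tag{18}$$

Suppose $N\to\infty$. For $\eta<h_*$ we have $E=\infty$, since $\zeta_p^*\ge\zeta_1+(p-1)h_*$. For $\eta>h_*$ the supremum is attained at a finite $n$, as one sees by putting $h=h_-$ in (15). If that $n$ satisfies $h_{2n+2}>h_*$, the exponent is the same as at the fixed depth $n$. Adding a power-law number of levels then gains nothing.

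For $h_2<h_*<h_1$, the exponent in (18) is $2h_*+Z(h_*)$. The deep coefficients thus display $Z(h)$ on an interval that contains the saddle point of no time derivative.

The series (13) is Livšic's classical lower estimate in the moment problem, and in general it is not sharp [12]. Equation (17) says that under multiscaling it is sharp at all depths, once the moments are cut off at the frequency $1/T_N$.

For constant $N$ the result follows from (13). The remainder of this section proves it for $N\to\infty$. Sections V and VI use only its statement and Eq. (19).

### A. Agreement up to the horizon

Suppose $h_*>h_-$. Fix $n\ge0$, and put $d\nu=x^{2n}d\sigma$ and $M=N-n$. We claim that, uniformly in $\nu'\in\mathcal C_M(\nu)$,

$$D(\tau)\equiv\int\cos(x\tau)\,d(\nu-\nu')\ \text{ is negligible for }\ |\tau|\le T\equiv\frac{T_N}{6B}.\tag{19}$$

We use Bang's method from the theory of quasianalytic functions [13]. Equations (10) and (11) give

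$$m_{2l}\le m_0\,(B^l\epsilon^{lh_-}a_1\cdots a_l)^2.$$

By the Cauchy-Schwarz inequality, for $0\le j\le M$,

$$|D^{(j)}|\le2\sqrt{m_{2n}m_{2n+2j}}\le H_j\equiv\epsilon^{-C}\omega_1\cdots\omega_j,\qquad \omega_j=B\epsilon^{h_-}a_{n+j}.\tag{20}$$

Define

$$\beta(\tau)=\max_{0\le j\le M}\frac{|D^{(j)}(\tau)|}{e^jH_j}.$$

Since $D^{(j)}(0)=0$ for $j<M$, we have $\beta(0)\le e^{-M}$.

For $1\le l\le M$ let $\beta_l=\max(\beta,e^{-l})$. By (20), the terms with $j\ge l$ never exceed $e^{-l}$, so they do not affect $\beta_l$. Each term with $j<l$ changes at a rate at most $e\omega_{j+1}\beta\le e\omega_l\beta_l$. Hence $|\beta_l'|\le e\omega_l\beta_l$ almost everywhere. It follows that $\beta$ needs a time at least $1/(e\omega_l)$ to grow from $e^{-l}$ to $e^{-l+1}$.

Adding these times for $l=M,\dots,\ell+1$, we find

$$|D(\tau)|\le H_0e^{-\ell}\qquad\text{for}\qquad|\tau|\le\frac{\theta_N-\theta_{n+\ell}}{eB\,\epsilon^{h_-}}.$$

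Take $\ell=\lceil\Lambda^2\rceil$. Because $\theta_N$ grows like a power of $1/\epsilon$, we have $\theta_{n+\ell}\le n+\ell\le\theta_N/2$ for small $\epsilon$. This proves (19).

### B. Upper bound on the error

We show that for every fixed $n$,

$$1/K_N(s)\lesssim s^{-2n}\epsilon^{\zeta^*_{2n+2}},\tag{21}$$

where $s=0$ is allowed if $n=0$.

If $h_*=h_-$, it suffices to insert $P=(x/is)^n$ in (7).

Otherwise take $\nu$ and $M$ as above, and insert $(x/is)^n$ times a polynomial of degree at most $M$. Since $K_M$ increases with $s$,

$$\frac1{K_N(s)}\le\frac{s^{-2n}}{K_M(s;\nu)}\le\frac{s^{-2n}}{K_M(0;\nu)}.$$

Apply (6) to $\nu$. The odd one of the truncations $M$ and $M+1$ has a pole at $z=0$ with residue $1/K_M(0;\nu)$. Its spectrum $\nu'\in\mathcal C_M(\nu)$ therefore has an atom of this mass at $x=0$.

Let

$$\phi(x)=\Big(\frac{\sin bx}{bx}\Big)^{2n+2},\qquad b=\frac{T}{2n+2}.$$

This function is nonnegative, equals 1 at $x=0$, and is an average of $\cos(x\tau)$ over $|\tau|\le T$. By (19),

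$$1/K_M(0;\nu)\le\int\phi\,d\nu'=\int x^{2n}\phi\,w\,dx+\text{negligible}.$$

For each $h$ in (11) we may use either $\phi\le1$ or $g\le B$. This gives

$$\int x^{2n}\phi\,w\,dx\le C\int d\mu\,\epsilon^{2h+Z(h)}\min\big(\epsilon^{2nh},\,\epsilon^{-h}b^{-2n-1}\big)\approx\epsilon^{\zeta^*_{2n+2}}.$$

This proves (21). It settles (17) for $\eta<h_*$, and gives one inequality in (18) and in the remaining case of (17).

### C. Lower bound on the error

Let $P=\sum c_nx^n$ have degree at most $N$, with $\int|P|^2w\,dx=1$. We need an upper bound on $|P(is)|$. We obtain it from the Szegő-Krein argument [9], applied to a weight whose tail is modified according to the degree. Truncated logarithmic integrals are used in a related way in Ref. [14].

Fix $h\in[h_-,h_+]$ and a small $\delta>0$. Keep in (11) only the exponents within $\delta/2$ of $h$. By (10), for small $\epsilon$ and all $j\ge1$,

$$w(x)\ge\epsilon^{h+Z(h)+\delta'}e^{-Bj}\qquad\text{for }|x|\le a_j\epsilon^{h+\delta},\tag{22}$$

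where $\delta'\to0$ as $\delta\to0$. We use (22) both for the chosen $h$ and for $h_-$. Put

$$\Omega=\epsilon^{h_-+\delta},\qquad A=a_N\Omega,\qquad C_0=h_-+Z(h_-)+\delta'.$$

Then $w\ge\epsilon^{C_0}e^{-BN}$ on $[-A,A]$. Define the modified weight

$$v(x)=\begin{cases}w(x),&|x|\le A,\\ \epsilon^{C_0}e^{-BN}\,(A/4|x|)^{2N+2},&|x|>A.\end{cases}$$

The Legendre polynomial of degree $j$ is bounded by $(2|y|)^j$ for $|y|\ge1$. Expanding $P$ in these polynomials on $[-A,A]$ gives, for $|x|>A$,

$$|P(x)|^2\le\frac{(N+1)^2}{2A}\Big(\frac{2|x|}{A}\Big)^{2N}\int_{-A}^A|P|^2dx.$$

The region $|x|>A$ therefore contributes at most $(N+1)^24^{-N-2}$ to $\int|P|^2v\,dx$. Hence $\int|P|^2v\,dx\le2$.

For nonreal $z$ let $\Pi_z(x)=|\mathrm{Im}\,z|/(\pi|x-z|^2)$ be the Poisson kernel. Every polynomial satisfies $\ln|P(z)|\le\int\Pi_z\ln|P|\,dx$. Jensen's inequality for $\int\Pi_z\ln(|P|^2v)\,dx$ then yields

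$$|P(z)|^2\le\frac{2}{\pi|\mathrm{Im}\,z|}\exp\int\Pi_z(x)\ln\frac1{v(x)}\,dx.\tag{23}$$

Put $\bar h=\max(h,h_*)$, $\rho=\epsilon^{\bar h+\delta}\le A$ and $r=\epsilon^{\bar h+2\delta}$, and take $|z|=r$. We split the integral in (23) at $|x|=\rho$.

For $|x|>\rho$ we have $\Pi_z\le2r/x^2$. By (22) for $h_-$ and the definition of $v$,

$$\ln\frac1v\le|C_0|\Lambda+B+B\sum_{j=1}^N\mathbf 1_{|x|>a_j\Omega}+(2N+2)\,\mathbf 1_{|x|>A}\ln\frac{4|x|}A.$$

This region contributes at most

$$C\,(\Lambda r/\rho+r\theta_N/\Omega+rN/A).$$

Now $r/\rho=\epsilon^\delta$ and $N/A\le\theta_N/\Omega$. Moreover $r\theta_N/\Omega=\epsilon^{\bar h+\delta}T_N\lesssim\epsilon^\delta$. The contribution therefore tends to zero.

The region $|x|\le\rho$ has Poisson measure $1-O(\epsilon^\delta)$. By (22) with $j=1$ it contributes at most $[h+Z(h)+\delta']\Lambda+C$. Thus

$$|P(re^{i\vartheta})|^2\le C\,(r|\sin\vartheta|)^{-1}\epsilon^{-h-Z(h)-\delta'}.$$

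Since $|\sin\vartheta|^{-1/2}$ is integrable, Cauchy's formula gives

$$|c_n|^2\le C\,r^{-2n-1}\epsilon^{-h-Z(h)-\delta'},\tag{24}$$

with $C$ independent of $n$, $N$ and $P$.

For fixed $n$, choose the $h$ that minimizes (15) with $p=2n+2$, and let $\delta\to0$. We obtain $|c_n|^2\lesssim\epsilon^{-\zeta^*_{2n+2}}$. The case $n=0$ completes the proof of (18).

Finally let $\eta>h_*$. Each fixed term obeys $|c_n|s^n\lesssim\epsilon^{-E(\eta)/2}$. To control the high powers, use (24) with $h=h_-$ and $3\delta<\eta-h_*$. Then $s/r\le\epsilon^\delta$, so $|c_n|s^n\le\epsilon^{n\delta-C}$ for all $n$. For a sufficiently large fixed $n_0$, the sum over $n\ge n_0$ is below $\epsilon^{-E(\eta)/2}$. Hence $|P(is)|^2\lesssim\epsilon^{-E(\eta)}$ uniformly in $P$. By (7) this completes the proof of (17).

The proof used only the bounds (10). It remains valid if $g$ depends on $h$ and $R$, provided that $B$ and $a_n$ do not.

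## V. SCALING LAWS IMPLIED BY THE FRACTION: FINITE TIMES

Define the largest error compatible with the data up to time $t$,

$$\Delta_N(t)=\sup_{G\in\mathcal C_N}\ \sup_{|\tau|\le t}|F(\tau)-G(\tau)|.$$

*For $t\approx\epsilon^{-\eta}$ with $\eta\ne h_*$, we have*

$$\Delta_N(t)\approx\epsilon^{E(\eta)}\qquad\text{if }\ \eta<h_*\ \text{ or }\ h_*\le h_2,\tag{25}$$

*and $\Delta_N(t)\gtrsim\epsilon^{E(\eta)}$ in the remaining case.* In particular, for $N\to\infty$ the error is negligible before the horizon and is at least a power of $\epsilon$ after it.

To prove the lower bound, put $s=\Lambda^2/t$ in (6) and split the Laplace integral at $\tau=t$. This gives

$$1/K_N(s)\le2\Delta_N(t)+2m_0e^{-\Lambda^2},$$

and (17) applies.

For the upper bound let $D=F-G$. If $h_*=h_-$, Taylor's formula gives $|D(\tau)|\le2m_{2n}\tau^{2n}/(2n)!$ for every $n\le N$, which suffices. If $h_*>h_-$ and $\eta<h_*$, the claim is (19) with $n=0$.

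It remains to consider $h_-<h_*\le h_2$ and $\eta>h_*$. The term $n=0$ of $E$ corresponds to the trivial bound $|D|\le2m_0$. Fix $n\ge1$, and put $b=T/n$ and $\psi=[2\sin(bx/2)]^{2n}$. Let $\sigma'$ be the spectrum of $G$.

The $2n$th finite difference of $D$ with step $b$ is bounded everywhere by $\int\psi\,d(\sigma+\sigma')$. Since $\psi$ is a combination of the $\cos(jbx)$ with $0\le j\le n$, Eq. (19) lets us replace $\sigma'$ by $\sigma$ with negligible error. Also

$$\int\psi\,d\sigma\le C\int d\mu\,\epsilon^{2h+Z(h)}\min(1,b\epsilon^h)^{2n}.$$

Sum the finite difference $2n$ times, starting from $[-T,T]$, where $D$ is negligible. This costs a factor $C(t/b)^{2n}$, so

$$\Delta_N(t)\lesssim t^{2n}\,\epsilon^{\min_h[2h+Z(h)+2n\max(h,h_*)]}.$$

Because $h_*\le h_2$, this minimum and the one in (15) are both attained at $h\ge h_*$, where the two expressions coincide. The exponent is therefore $\zeta^*_{2n+2}-2n\eta$, which proves (25).

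## VI. SCALING LAWS IMPLIED BY THE FRACTION: TIME INTEGRALS

A truncation $F_N$ is a finite sum of cosines, so its integrals must be damped. For integer $q\ge1$ let

$$J_q[G](s)=\int_0^\infty\tau^{q-1}e^{-s\tau}G(\tau)\,d\tau,\qquad I_q=J_q[F](0).\tag{26}$$

Suppose that $t^{q-1}f(t)$ is absolutely integrable on $(0,\infty)$, with nonzero integral. Then $|I_q|\approx\epsilon^{\zeta_{2-q}}$, which is the bridge relation (2). The integral over $h$ concentrates at $h_{2-q}$. By dominated convergence, $J_q[F](s)=[1+o(1)]I_q$ whenever $s=\epsilon^\eta$ with $\eta>h_{2-q}$.

We show that the fraction determines $I_q$ precisely when the horizon passes the time $\epsilon^{-h_{2-q}}$.

*If $h_*>h_{2-q}$, then for $h_{2-q}<\eta<h_*$ every $G\in\mathcal C_N$, including $F_N$, gives*

$$J_q[G](s)=[1+o(1)]\,I_q.\tag{27}$$

*If $h_*<h_{2-q}$, then for every $\eta>h_{2-q}$,*

$$\big|J_q[F_{N+1}](s)-J_q[F_N](s)\big|\approx\epsilon^{\zeta_2^*-q\eta}\gg|I_q|.\tag{28}$$

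For $q=1$ we can also follow the approach to the threshold. Let $N'$ be the even one of $N$ and $N+1$, and put $\hat I_N=\max_{s>0}\tilde F_{N'}(s)$. By Section II, this is the best lower bound on $\sup_s\tilde G(s)$ that holds throughout $\mathcal C_N$. For a nonnegative correlation function that supremum is the time integral. *We have*

$$\hat I_N\approx\epsilon^{\xi},\qquad \xi=\frac{3\zeta_2^*-\zeta_4^*}2=\begin{cases}(3\zeta_2-\zeta_4)/2,&h_*\le h_4,\\ [3\zeta_2-4h_*-Z(h_*)]/2,&h_4\le h_*\le h_2,\\ h_*+Z(h_*),&h_2\le h_*\le h_1,\\ \zeta_1,&h_*\ge h_1.\end{cases}\tag{29}$$

The exponent $\xi$ exceeds $\zeta_1$ for all $h_*<h_1$. It does not improve at all until $h_*$ reaches $h_4$.

Equation (27) follows at once from (19), since both $e^{-sT}$ and the error on $[0,T]$ are negligible.

For the other two statements put $\eta_c=(\zeta_4^*-\zeta_2^*)/2$. From (15) and (16), $h_*\le\eta_c\le\max(h_2,h_*)$. By concavity of $\zeta_p^*$, we have $E(\eta)=\zeta_2^*$ for $\eta>\eta_c$ and $E(\eta)>\zeta_2^*$ for $\eta<\eta_c$.

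Given $\eta>\eta_c$, choose $r=\epsilon^{\eta'}$ with $\eta_c<\eta'<\eta$. Equations (17) and (18) give $K_N(r)\approx K_N(0)$. Since $K_N$ is even with nonnegative coefficients,

$$|K_N(z)-K_N(0)|\le|z/r|^2K_N(r)\qquad\text{for }|z|\le r.$$

Therefore

$$K_N(z)=[1+o(1)]\,K_N(0)\qquad\text{uniformly for }|z|\le2\epsilon^\eta.\tag{30}$$

In the situation of (28) we have $\eta>h_{2-q}\ge\eta_c$. Differentiate (6) $q-1$ times, using Cauchy's formula on the circle $|z-s|=s/2$. By (30), the left side of (28) equals

$$[1+o(1)]\,\frac{(q-1)!}{s^qK_N(0)}\approx\epsilon^{\zeta_2^*-q\eta}.$$

Putting $h=h_{2-q}$ in (15) gives $\zeta_2^*\le\zeta_{2-q}+qh_{2-q}<\zeta_{2-q}+q\eta$. This proves (28).

We turn to (29). By (10), the transform $\tilde f(u)=\int u\,g(x)\,dx/(u^2+x^2)$ lies between two positive multiples of $1/(1+u)$. Consequently

$$\tilde F(\epsilon^\eta)\approx\epsilon^{Y(\eta)},\qquad Y(\eta)+\eta=\min_h\big[h+Z(h)+\max(h,\eta)\big].\tag{31}$$

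The right side of the second equation is continuous and nondecreasing in $\eta$. At $\eta=\eta_c$ it equals $\zeta_2^*$. Indeed, either $h_*\le\eta_c\le h_2$, and both quantities equal $\zeta_2$, or $\eta_c=h_*$. Hence $Y(\eta_c)=\zeta_2^*-\eta_c=\xi$.

For $\eta<\eta_c$ with $\eta\ne h_*$, we have $E(\eta)>\zeta_2^*\ge Y(\eta)+\eta$. The gap (6) is then much smaller than $\tilde F$, and so $\hat I_N\gtrsim\epsilon^{Y(\eta)}$.

For $\eta>\eta_c$, Eq. (30) shows that $K_N$ has no zeros in $|z|\le\epsilon^\eta$. The same is then true of $Q_{N'}$, so all the frequencies of $F_{N'}$ exceed $\epsilon^\eta$. It follows that $\tilde F_{N'}(s)$ is increasing for $s\le\epsilon^\eta$. For larger $s$ we have $\tilde F_{N'}(s)\le\tilde F(s)\lesssim\epsilon^{Y(\eta)}$. Letting $\eta\to\eta_c$ from both sides proves (29).

To express the threshold as a depth, put $d_q=h_{2-q}-h_->0$. By (14), the threshold is $\theta_N\approx(L/R)^{d_q}$. For $a_n=n^\kappa$ this gives:

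| Scaling function | Depth needed for $I_q$ |
|---|---|
| $0\le\kappa<1$ (band-limited, Gaussian) | $N\approx(L/R)^{d_q/(1-\kappa)}$ |
| $\kappa=1$ (exponential spectral tail) | $\ln N\approx(L/R)^{d_q}$ |
| $\kappa>1$ (stretched exponential tail) | no depth suffices |

In the last case $\theta_N$ is bounded, so $h_*=h_-$ however fast $N$ grows. Even the complete sequence of coefficients then leaves the gap (17), with $\zeta_p^*=\zeta_p$.

As an example take the She-Lévêque exponents [15], $\zeta_p=p/9+2[1-(2/3)^{p/3}]$, with $h_-=1/9$ and any $h_+>h_1$. Then

$$d_1=(2/3)^{4/3}\ln(3/2)\simeq0.236.$$

The exponent $\xi$ stays at $0.404$ until $\theta_N\approx(L/R)^{0.157}$. It reaches $\zeta_1\simeq0.364$ at $\theta_N\approx(L/R)^{0.236}$.

## VII. CONCLUSION

The agreement between the continued fraction and the multifractal representation, established in Ref. [7] for the leading exponents at zero time, extends to finite times up to the horizon $T_N$. For a growing depth it holds there to all orders in $R/L$. Beyond the horizon the unavoidable error in the Laplace transform is given by (17). The statement that the fraction reproduces the time integrals is correct above the depths listed in the table, and fails below them. The lower bounds apply to any estimate that relies only on positivity of the spectrum and on the same coefficients, even if their amplitudes are known exactly.

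The proofs carry over to the connected autocorrelation function of a stationary observable of degree $p\ge1$ in the velocity differences, if it has the corresponding multifractal form. One replaces $Z(h)$ by $Z(h)+(2p-2)h$, and hence $\zeta_n$ by $\zeta_{n+2p-2}$.

We have not treated the borderline cases $\eta=h_*$ and $h_*=h_{2-q}$, which depend on prefactors. For the error in the time domain beyond a horizon with $h_*>h_2$, we have only a lower bound. Finally, the results are asymptotic. Since $d_1$ is small, prefactors will matter at laboratory values of $L/R$.

## References

[1] U. Frisch, *Turbulence: The Legacy of A. N. Kolmogorov* (Cambridge University Press, 1995).

[2] V. S. L'vov, E. Podivilov and I. Procaccia, Phys. Rev. E **55**, 7030 (1997); V. S. L'vov and I. Procaccia, Physica A **257**, 165 (1998).

[3] L. Biferale, G. Boffetta, A. Celani and F. Toschi, Physica D **127**, 187 (1999); D. Mitra and R. Pandit, Phys. Rev. Lett. **93**, 024501 (2004); L. Biferale, E. Calzavarini and F. Toschi, Phys. Fluids **23**, 085107 (2011).

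[4] A. A. Mailybaev, arXiv:2501.06321.

[5] H. Mori, Prog. Theor. Phys. **34**, 399 (1965).

[6] S. Grossmann and S. Thomae, Z. Phys. B **49**, 253 (1982); S. Grossmann and C. Wiele, Z. Phys. B **103**, 469 (1997).

[7] D. Daems, S. Grossmann, V. S. L'vov and I. Procaccia, Phys. Rev. E **60**, 6656 (1999). We refer to the version arXiv:chao-dyn/9811024.

[8] R. H. Kraichnan, J. Fluid Mech. **41**, 189 (1970); S. A. Orszag, Phys. Fluids **13**, 2211 (1970).

[9] N. I. Akhiezer, *The Classical Moment Problem* (Oliver and Boyd, 1965); H. S. Wall, *Analytic Theory of Continued Fractions* (Van Nostrand, 1948).

[10] G. Pinna, O. Lunt and C. von Keyserlingk, arXiv:2505.00089; J. Wang, M. H. Lamann, R. Steinigeweg and J. Gemmer, Phys. Rev. B **110**, 104413 (2024).

[11] V. I. Belinicher and V. S. L'vov, Sov. Phys. JETP **66**, 303 (1987).

[12] C. Berg and R. Szwarc, Adv. Math. **250**, 105 (2014); R. Pruckner, R. Romanov and H. Woracek, arXiv:1512.08146.

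[13] T. Bang, Math. Scand. **1**, 137 (1953); F. Nazarov, M. Sodin and A. Volberg, arXiv:math/0208233.

[14] A. Borichev, A. Kononova and M. Sodin, Israel J. Math. **240**, 725 (2020); P. Gubkin, arXiv:2608.14834.

[15] Z.-S. She and E. Lévêque, Phys. Rev. Lett. **72**, 336 (1994).
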